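# When can quantum theory simplify an input-output process?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model of an input-output process must remember enough of the past to respond correctly to every future input. Quantum models can sometimes do so with less entropy than the ε-transducer, the standard minimal classical model. A one-step test has been taken to decide exactly when. We show that this test is incomplete, and that no efficient test can replace it unless P = NP. Even with two inputs, it is NP-hard to distinguish processes where a quantum model saves a fixed amount of memory from processes where no quantum model saves any. For models with one pure state per causal state, the question is complete for the existential theory of the reals. We also give an efficient criterion and a matching construction that are exact for a broad class of processes. This class includes processes on which the earlier constructions save nothing although the possible saving is unbounded.

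---

A system that responds to its surroundings usually responds in a way that depends on its history. To simulate it, we must carry some of that history forward. Computational mechanics measures this cost by the entropy of the ε-transducer, which keeps only the distinctions between pasts that affect future behaviour [1].

Quantum memory can lower the cost. Gu et al. showed this for processes without inputs [2]. Thompson, Garner, Vedral and Gu extended the result to input-output processes [3]. They built quantum transducers that save memory whenever the ε-transducer is *step-wise inefficient*, and stated that otherwise no physical model can save any. Elliott et al. later gave an encoding with much larger savings [4]. Recent work has compared classical and quantum orderings of complexity [5], reduced memory dimension [6], and bounded the entropy of general quantum generators without inputs [7]. To our knowledge, none of it revisits the criterion. Does it identify every process that quantum theory can simplify?

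Here we show that it does not. We construct quantum transducers for a strictly larger family of processes, and give a corrected criterion that is exact on a broad class. We then prove that no efficient criterion is exact for all processes, unless P = NP. The proof applies to arbitrary quantum models, including those with mixed, history-dependent states in infinite dimension.

## Framework

An ε-transducer has finitely many inputs $x$, outputs $y$ and causal states $s$. In state $s$, input $x$ produces output $y$ with probability $P(y|x,s)$, and the state becomes $\lambda(s,x,y)$. Distinct states have distinct future behaviour. We consider pasts that determine the causal state. In our examples a fixed input word resets the state, so this holds almost surely for the inputs we evaluate.

A stationary input process $X$ gives state $s$ a probability $p_s$. The classical cost is the Shannon entropy $C_X=H(p)$, in bits. The input is *non-pathological* if every $p_s>0$. It is *fair* if its symbols are independent and uniform.

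**Quantum models.** We use the general definition of Ref. [3]. A model assigns to each past $\overleftarrow z$ a density operator $\rho_{\overleftarrow z}$ on a separable Hilbert space. For each input it has a quantum instrument $\{\mathcal M_{xy}\}_y$ such that

$$\mathcal M_{xy}(\rho_{\overleftarrow z})=P(y|x,s)\,\rho_{\overleftarrow z(x,y)},$$

where $s$ is the causal state of $\overleftarrow z$. Its cost $Q_X$ is the von Neumann entropy $S$ of the average memory state.

We call a model *pure* if it uses one pure state $|\sigma_s\rangle$ per causal state. Dilating its instruments gives isometries

$$|\sigma_s\rangle\mapsto\sum_y\sqrt{P(y|x,s)}\,|\sigma_{\lambda(s,x,y)}\rangle|y\rangle|\psi_s^{xy}\rangle,$$

with discarded unit vectors $\psi_s^{xy}$ called junk. Such isometries exist exactly when inner products match [4, 8]. A Gram matrix $G_{st}=\langle\sigma_s|\sigma_t\rangle$ therefore belongs to a pure model if and only if there are junk vectors with

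$$G_{st}=\sum_y\sqrt{P(y|x,s)P(y|x,t)}\;\langle\psi_s^{xy}|\psi_t^{xy}\rangle\;G_{\lambda(s,x,y)\,\lambda(t,x,y)}\tag{1}$$

for all $x,s,t$. For a pure model, $C_X-Q_X$ is the relative entropy between the matrix $(\sqrt{p_sp_t}\,G_{st})$ and its diagonal. On non-pathological inputs it is positive exactly when $G\neq I$.

**Merging and blind inputs.** Take a pair of distinct states and an input $x$. Each output possible from both states leads to a *successor* pair.

- The input *merges* the pair if, for some such output, the two new states coincide.
- The input is *blind* to the pair if it does not merge it and both states have the same output distribution.

Step-wise inefficiency means that some pair is merged by every input.

**Example.** Add a pause button to the actively perturbed coin of Ref. [3]. The button emits a blank and leaves the coin alone. It merges nothing, so the process is no longer step-wise inefficient. Yet the original qubit model still works, with the identity operation for the new button, and its memory states still overlap.

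This contradicts the generality claim of Ref. [3]. The gap lies in the step (II) ⇒ (III) of its theorem, which assumes that an observer who avoids merging will eventually synchronise. An observer using a blind input avoids merging but learns nothing.

## Results

A *trap* is a nonempty set $U$ of pairs with the following property. For every pair in $U$, each input either merges it, or is blind to it and has all its successors in $U$. Inside a trap, nothing can be learned without risking a merger.

View $U$ as a graph on the causal states. We call it *coherent* if, for every input and every connected component, one of the following holds:

1. The input merges every edge of the component.
2. The input is blind to every edge of the component, and each possible output sends distinct non-adjacent states of the component to distinct non-adjacent states.

**Theorem 1 (criterion and construction).**

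(a) *The existence of a trap is decidable in polynomial time. If there is none, then $Q_X\ge C_X$ for every quantum model and every $X$.*

(b) *A coherent trap yields an explicit pure model with $Q_X<C_X$ for every non-pathological $X$. If such an $X$ exists, then also $\sup_XQ_X<\sup_XC_X$.*

(c) *A trap is necessary and sufficient for quantum advantage in each of these cases:*

- *every input that is blind to some pair is blind to all pairs;*
- *no two pairs in the largest trap share a state;*
- *there is only one input.*

A pair merged by every input is a coherent trap, so (b) contains the positive result of Ref. [3]. Its second sentence also proves the inequality between structural complexities that was left conditional there.

The first case of (c) allows any collection of reversible controls, alongside inputs that are never blind. It includes every two-state process. If no input is ever blind, it reduces to the criterion of Ref. [3]. The last case recovers that of Ref. [2].

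Our main result shows that the last two cases cannot be enlarged by even one step.

**Theorem 2 (no efficient criterion).** *There is an absolute constant $\Delta>0$ for which it is NP-hard to distinguish the following two cases, given an ε-transducer with two inputs and rational probabilities.*

- *Yes: one pure model has $Q_X<C_X$ for every non-pathological $X$, and $Q_X\le C_X-\Delta$ on fair input.*
- *No: on fair input, every quantum model has $Q_X\ge C_X$.*

*This holds even when every component of the largest trap has at most three states.*

In particular, the least quantum memory cost is NP-hard to approximate within an additive constant.

For pure models we can locate the difficulty exactly. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to solvability of polynomial equations over the reals. It contains NP.

**Theorem 3.** *Deciding whether an ε-transducer with rational probabilities has a pure model with $G\ne I$ is $\exists\mathbb R$-complete, even with two inputs.*

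The theorem of Ref. [3] would also make the existence of an advantage independent of the input process. This too fails.

**Theorem 4.** *There is a two-input process that has no quantum advantage on fair input, but has one on another non-pathological i.i.d. input.*

**Example revisited.** Blind inputs can hide an unbounded saving. Consider a dial with positions $k\in\mathbb Z_N$, where $N\geq4$ is even. The input *turn* emits a blank and adds one to $k$. The input *read* emits 0 and moves to position 0 with probability $\cos^2(\pi k/N)$. Otherwise it emits 1 and moves to position $N/2$.

The $N$ positions have distinct futures. Repeating $N-1$ turns and one read visits them equally often, so $C_X=\log N$. Since *turn* merges nothing, the constructions of Refs. [3, 4] both cost $\log N$ as well (see Methods).

However, the qubit states $\cos(\pi k/N)|0\rangle+\sin(\pi k/N)|1\rangle$ reproduce the process by rotation and measurement, so $Q_X\le1$. Transducers for measured qubits are familiar [9]. The point here is that the earlier criterion rules out their advantage, while Theorem 1(c) detects it.

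**Future directions.** We do not know whether every trap gives an advantage for at least one input process. We also have no upper bound on the complexity of deciding advantage among general models. The constant $\Delta$ in our proof is very small, and it would be useful to know how large a gap remains hard.

## Discussion

Quantum advantage for input-output processes is a global property. A blind input reveals nothing about a pair of states, so the model must preserve their overlap. If two preserved overlaps share a state, they also fix the relative phase of the junk for the other two states. Different inputs can then impose incompatible conditions on these phases. Deciding whether the conditions can all be met is as hard as deciding whether a planar linkage can be assembled.

A model can evade the conflict by keeping an extra record of its history, but the record costs entropy. Theorem 2 rests on showing that this cost can exceed the entire saving. Hardness is known for other quantum entropy problems, such as the minimum output entropy of a given channel [10]. Here the dynamics and the memory dimension are themselves free, and the lower bound must cover every choice.

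## Methods

We use standard facts about fidelity and entropy, including the Holevo, Fano and Pinsker inequalities [11]. All $O(\cdot)$ constants are absolute.

### Proof of Theorem 1

*Part (a).* Start with all pairs, and repeatedly delete any pair that violates the trap condition relative to those remaining. No member of a trap is ever deleted. The procedure therefore ends, in polynomial time, with the largest trap or the empty set. Related graph algorithms detect Markov decision processes [12].

For the lower bound we use monotonicity of fidelity, as in Refs. [4, 7]. Given a model, let $f_{st}$ be the supremum of $\|\sqrt\rho\sqrt{\rho'}\|_1$ over memory states of pasts in $s$ and $t$. Applying an instrument and recording its outcome gives

$$f_{st}\le\sum_y\sqrt{P(y|x,s)P(y|x,t)}\;f_{\lambda(s,x,y)\,\lambda(t,x,y)}.$$

Suppose $f=\max_{s\ne t}f_{st}>0$, and let $U$ be the set of maximising pairs. If $x$ does not merge a pair in $U$, the right side is at most $f$. Equality forces the output distributions to agree and every successor to lie in $U$. Thus $U$ is a trap. Without a trap, memory states of different causal states are orthogonal, and $Q_X\ge C_X$.

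*Part (b).* Let there be $n$ states, let $\beta$ be the least nonzero transition probability, and put $\xi=\beta/n$. Take $G=I+\xi A$, where $A$ is the adjacency matrix of the trap. This matrix is diagonally dominant, hence a Gram matrix.

To satisfy Eq. (1), we specify positive semidefinite matrices

$$J^{xy}_{st}=\sqrt{P(y|x,s)P(y|x,t)}\,\langle\psi_s^{xy}|\psi_t^{xy}\rangle$$

with diagonal $P(y|x,s)$. Entries between different components are zero.

- On a component of type 1, choose one merging output for each edge. Put $\xi$ in the two corresponding entries of $J^{xy}$, and zero in the other off-diagonal entries. These blocks are diagonally dominant.
- On a component of type 2, all states have the same output distribution. Give them the same junk. Each output preserves the entries of $G$ on this component.

In both cases Eq. (1) holds, and $G\ne I$.

For the suprema, note that mixtures of stationary inputs are stationary. The achievable distributions $p$ therefore have a compact convex closure, which contains a point of full support. On this set $H$ has a unique maximiser $p^*$. It has full support, because $H$ increases with infinite slope when a zero probability becomes positive.

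The function $Q(p)=S(\sum_sp_s|\sigma_s\rangle\langle\sigma_s|)$ is continuous, so it attains its maximum at some $p'$. If $p'\ne p^*$, then $Q(p')\le H(p')<H(p^*)$. If $p'=p^*$, then $Q(p')<H(p^*)$ because $G\ne I$.

*Part (c).* An input blind to all pairs permutes the states for each possible output. Each permutation maps a trap into itself, hence onto itself, and so preserves non-edges. An input blind to no pair merges every edge. In the first case every trap is therefore coherent.

In the second case every nontrivial component is a single edge, so coherence is automatic. In the third case some pair of the trap must be merged, since otherwise its pairs would have identical futures. That pair alone is a coherent trap. ∎

**Scope of the earlier constructions.** The states of Ref. [3] overlap only under step-wise inefficiency, as shown there. The same is true of Ref. [4], whose overlaps satisfy

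$$c_{st}=\prod_xc^x_{st},\qquad c^x_{st}=\sum_y\sqrt{P(y|x,s)P(y|x,t)}\;c_{\lambda(s,x,y)\,\lambda(t,x,y)}.$$

Suppose that every pair has a non-merging input, and that $c^*=\max_{s\ne t}|c_{st}|>0$. For a maximising pair, a non-merging input contributes a factor of modulus at most $c^*$. That factor must have modulus $c^*$, and all others modulus one. So every input gives equal output distributions, and each successor is merged or is again maximising. The two states then have identical futures, a contradiction.

### Encoding phase constraints in a transducer

A *phase system* consists of $m$ constraints. Each constraint $c$ is a tuple of variables, with repetitions allowed, and every variable occurs somewhere.

Write $\mathbb E_{v|c}$ for the average over positions of $c$, where $v$ is the variable at that position. Write $\mathbb E$ for the average over a uniform constraint and then a uniform position. Define

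$$\kappa=\min_{|z_v|=1}\ \frac1m\sum_c\big|\mathbb E_{v|c}\,z_v\big|\ \in[0,1].$$

Thus $\kappa=0$ exactly when there are unit complex numbers summing to zero over every constraint.

Fix $0<\eta\le1/3$. Our transducer has inputs $\mathsf a,\mathsf b$, and its states are divided into *blocks*:

- a hub $h=\{h_0,h_1\}$;
- a block $\{c_0,c_1,c_2\}$ for each constraint $c$;
- a block $\{v_0,v_1,v_2\}$ for each variable $v$.

Every output begins with the name of the current block. The remaining behaviour is as follows.

| Block | Input $\mathsf a$ | Input $\mathsf b$ |
|---|---|---|
| $h$ | Emit a uniform pair $(c,k)$ with $k\in\{1,2\}$. Move $h_0\to c_0$ and $h_1\to c_k$. | From $h_i$, emit $i$ with probability $1-\eta$ and "?" otherwise. Also emit an independent fair bit $r$, and move to $h_r$. |
| $c$ | Emit a uniform position of $c$. Move $c_i\to v_i$, where $v$ occupies that position. | State $c_1$ emits 1, $c_2$ emits 2, and $c_0$ emits either with probability $1/2$. Move to $h_0$. |
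| $v$ | Move $v_i\to v_{i+1\bmod3}$. | Emit a fair bit $r$. Move $v_0\to h_0$, $v_1\to h_1$ and $v_2\to h_r$. |

We record three properties.

**(F1)** Input $\mathsf a$ is blind to every pair within a block, and $\mathsf b$ is blind to $\{v_0,v_1\}$. We call these the *blind steps*. A pair from different blocks has no common output and lies in no trap.

**(F2)** For distinct $s,t$, some input word has an output event of probability zero from $s$ and at least $1-\eta$ from $t$. If the states lie in different blocks, or are $c_1$ and $c_2$, one step separates them with certainty. Every other pair can be carried to the hub by blind steps and then tested with $\mathsf b$.

All states therefore have distinct futures. They are mutually reachable, and the outputs of $\mathsf{bb}$ determine the new state. So this machine is an ε-transducer.

**(F3)** On fair input the block probabilities are

$$p_h=\tfrac12,\qquad p_c=\tfrac1{4m},\qquad p_v=\tfrac14\Pr(v),$$

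where $\Pr(v)$ is the weight of $v$ under $\mathbb E$. Indeed, the three kinds of block follow input histories ending in $\mathsf b$, $\mathsf{ba}$ and $\mathsf{aa}$.

Histories ending in $\mathsf{bb}$, $\mathsf{bba}$ and $\mathsf{bbaa}$ give $p_{h_i}\ge1/8$, $p_{c_i}\ge1/(32m)$ and $p_{v_i}\ge\Pr(v)/64$. The conditional probability $\pi_s=p_s/p_B$ of a state in its block $B$ is thus at least $1/16$. In the hub it is at least $1/4$.

**Lemma 1.** *If $\kappa=0$, there is a pure model with $G\ne I$ that saves at least $\eta^2/4$ bits on fair input.*

*Proof.* Let $z$ solve the system. Make different blocks orthogonal, and set

$$G_{h_0h_1}=G_{c_0c_k}=G_{v_0v_k}=\eta\quad(k=1,2),\qquad G_{c_1c_2}=0,\qquad G_{v_1v_2}=\eta z_v.$$

This Hermitian matrix is diagonally dominant. We verify Eq. (1).

For $\mathsf a$, use equal junk in the hub and constraint blocks. The equation for $(c_1,c_2)$ becomes $\mathbb E_{v|c}z_v=0$, and the others are immediate. In block $v$, use the scalar junk $(1,\bar z_v,1)$.

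For $\mathsf b$, use equal junk in the hub. In block $c$, give $c_0$ and $c_k$ junk overlap $\sqrt2\,\eta$ on output $k$. In block $v$, give $v_0$ and $v_1$ the same junk, with overlap $\zeta_r$ with that of $v_2$ on output $r$. The remaining equations are

$$\zeta_0+\eta\zeta_1=2\eta,\qquad \eta\zeta_0+\zeta_1=2\eta z_v.$$

Their solution is

$$\zeta_0=\frac{2\eta(1-\eta z_v)}{1-\eta^2},\qquad \zeta_1=\frac{2\eta(z_v-\eta)}{1-\eta^2}.$$

Both moduli are at most $2\eta/(1-\eta)\le1$, so the junk vectors exist.

Each block contributes a nonnegative saving. By Pinsker's inequality and (F3), the hub alone contributes at least $p_h(2/\ln2)\,\pi_{h_0}\pi_{h_1}\eta^2\ge\eta^2/4$. ∎

The converse must tolerate errors, because we will apply it to mixed states.

**Lemma 2.** *Let complex numbers $G_{st}=\overline{G_{ts}}$ be given for distinct states in a common block, with $G_{c_1c_2}=0$. Suppose unit junk vectors satisfy Eq. (1), up to error $e_B$, on every blind step from block $B$. Put*

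$$g=|G_{h_0h_1}|,\qquad\gamma_B=\max_{s\ne t\in B}|G_{st}|,\qquad\bar e=e_h+\mathbb Ee_c+\mathbb Ee_v.$$

*Then*

$$\gamma_v\le g+3e_v,\qquad\gamma_c\le g+e_c+3\,\mathbb E_{v|c}e_v,\qquad\kappa^2g\le169\,\bar e.$$

*Proof.* Input $\mathsf b$ gives $|G_{v_0v_1}|\le g+e_v$. Input $\mathsf a$ then gives $|G_{v_2v_0}|\le g+2e_v$ and $|G_{v_1v_2}|\le g+3e_v$. The first two claims follow.

For the third, assume $g>0$ and put $\delta=\bar e/g$. By rephasing states and compensating in the junk, we may assume $G_{c_0c_k},G_{v_0v_k}\ge0$.

For a constraint $c$ and a position holding $v$, let $\psi_i$ be the junk of $c_i$ under $\mathsf a$. Put

$$d_{ik}=\langle\psi_i|\psi_k\rangle,\qquad A_k=\min(G_{v_0v_k}/g,\,1).$$

Then $0\le G_{v_0v_k}-gA_k\le2e_v$. Combining the equations for $\mathsf a$ at the hub and at the pairs $(c_0,c_k)$ gives

$$g\le2\bar e+\frac g2\sum_{k=1}^2\mathbb E[A_k\operatorname{Re}d_{0k}],\qquad\text{so}\qquad\sum_{k=1}^2\mathbb E[1-A_k\operatorname{Re}d_{0k}]\le4\delta.$$

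The quantity $1-A_k\operatorname{Re}d_{0k}$ is at least $1-A_k$. It is also at least $(1-\operatorname{Re}d_{0k})/2=\|\psi_0-\psi_k\|^2/4$. Hence

$$\mathbb E(1-A_1)\le4\delta,\qquad\mathbb E|d_{12}-1|\le\mathbb E\big(\|\psi_0-\psi_1\|+\|\psi_0-\psi_2\|\big)\le6\sqrt\delta.$$

Let $z_v$ be the phase of $G_{v_1v_2}$, chosen arbitrarily if that entry vanishes. Since $\mathsf a$ sends $(v_0,v_1)$ to $(v_1,v_2)$, we have $|G_{v_1v_2}|\ge gA_1-e_v$. Together with the upper bound above, this gives

$$|G_{v_1v_2}-gz_v|\le g(1-A_1)+3e_v.$$

The equation for $(c_1,c_2)$ says $|\mathbb E_{v|c}\,d_{12}G_{v_1v_2}|\le e_c$. Therefore

$$g\,|\mathbb E_{v|c}z_v|\le e_c+\mathbb E_{v|c}\big[g|d_{12}-1|+g(1-A_1)+3e_v\big].$$

Averaging over $c$ yields $\kappa\le7\delta+6\sqrt\delta$. Since $\kappa\le1$, it follows that $\kappa\le13\sqrt\delta$. ∎

### A lower bound for all quantum models

Fix any model of this transducer, driven by fair input. We may assume its cost is finite. Let $\rho_s$ be the average memory state given causal state $s$, and let $\Pi_s$ project onto its support. By linearity, $\rho_s$ reproduces the future statistics of $s$. Stationarity gives

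$$p_t\rho_t=\frac12\sum_{s,x,y:\ \lambda(s,x,y)=t}p_s\,\mathcal M_{xy}(\rho_s).\tag{2}$$

The event in (F2) corresponds to an effect that vanishes on the support of $\rho_s$. That effect is at most $I-\Pi_s$, so

$$\operatorname{Tr}(\Pi_s\rho_t)\le\eta\qquad(s\ne t).\tag{3}$$

The trace is zero for different blocks and for $(c_1,c_2)$. Writing $\rho_B=\sum_{s\in B}\pi_s\rho_s$, and $\pi_B$ for the conditional distribution in $B$, we obtain

$$Q_X-C_X=\sum_Bp_B\,[S(\rho_B)-H(\pi_B)].\tag{4}$$

Let $1-\mu_s$ be the largest eigenvalue of $\rho_s$. Put $\mu_B=\sum_{s\in B}\pi_s\mu_s$ and $\bar\mu=\sum_Bp_B\mu_B$. Call $B$ *good* if $\mu_B\le2^{-15}$, and *bad* otherwise.

In a good block, let $u_s$ be a unit eigenvector for the largest eigenvalue. In a bad block, set $u_s=0$. By (F3), $\rho_s\ge\frac12|u_s\rangle\langle u_s|$ in both cases. Equation (3) then gives

$$\|\Pi_su_t\|^2\le2\eta\qquad(s\ne t).\tag{5}$$

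Define $G_{st}=\langle u_s|u_t\rangle$, with $g$ and $\gamma_B$ as in Lemma 2. We have $G_{c_1c_2}=0$ and $\gamma_B^2\le2\eta$.

**Lemma 3.** *If $\eta$ is below an absolute constant, every block satisfies*

$$S(\rho_B)-H(\pi_B)\ge\mu_B-3\gamma_B^2.$$

*Proof.* Write $\mu=\mu_B$.

First suppose $B$ is bad. Test the support projectors of its states in turn, stopping at the first positive result and guessing the last state if the earlier tests fail. By Eq. (3) and the triangle inequality on purifications, the correct sequence of results has amplitude at least $1-2\sqrt\eta$. The error probability is thus at most $4\sqrt\eta$.

Also $S(\rho_s)\ge-\log(1-\mu_s)\ge\mu_s\log e$. The Holevo and Fano inequalities give

$$S(\rho_B)\ge H(\pi_B)+\mu\log e-o(1),$$

where $o(1)\to0$ uniformly as $\eta\to0$. Since $\mu>2^{-15}$ and $\log e>1$, the claim follows for small $\eta$.

Now suppose $B$ is good. Write

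$$\rho_s=(1-\mu_s)|u_s\rangle\langle u_s|+\mu_s\tau_s,\qquad\rho_B=(1-\mu)\alpha+\mu\tau.$$

Here $\alpha$ mixes the $u_s$ with weights $\pi'_s=\pi_s(1-\mu_s)/(1-\mu)$, and $\tau$ mixes the $\tau_s$.

Let $R$ project onto the span of the $u_s$ in this block. For $\eta\le1/32$, their Gram matrix is at least $I/2$, so $R\le2\sum_t|u_t\rangle\langle u_t|$. Each $\tau_s$ is supported in $\Pi_s$ and annihilates $u_s$. By Eq. (5), $\operatorname{Tr}(R\tau)\le8\eta\le1/2$.

Apply the Holevo bound to the ensemble $\{\alpha,\tau\}$ and the measurement $\{R,I-R\}$. With $h_2$ the binary entropy, the measured information is at least

$$h_2(\mu/2)-\mu\ge\tfrac\mu2\log\tfrac2\mu-\mu\ge7\mu.$$

Hence $S(\rho_B)\ge(1-\mu)S(\alpha)+7\mu$.

Jensen's inequality gives the relative-entropy bound $D(\rho\|\sigma)\le\log\operatorname{Tr}(\rho^2\sigma^{-1})$. Applying it to $(\sqrt{\pi'_s\pi'_t}\,G_{st})$ and its diagonal yields

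$$H(\pi')-S(\alpha)\le\log(1+2\gamma_B^2)\le3\gamma_B^2.$$

Finally, $\pi_s\ge1/16$ implies

$$(1-\mu)H(\pi')\ge\sum_s\pi_s(1-\mu_s)\log\frac1{\pi_s}+(1-\mu)\log(1-\mu)\ge H(\pi_B)-6\mu.$$

Combining the last three bounds proves the lemma. ∎

**Lemma 4.** *There is an absolute constant $c_*>0$ such that, if $0<\eta\le c_*\kappa^4$, every quantum model has $Q_X\ge C_X$ on fair input.*

*Proof.* We show that the vectors $u_s$ approximately satisfy Eq. (1), apply Lemma 2, and compare the result with Lemma 3.

*Step 1: weight leaving the leading eigenvectors.* Dilate the instruments as $\mathcal M_{xy}(\rho)=\operatorname{Tr}_{\rm junk}V_{xy}\rho V_{xy}^\dagger$, with $\sum_yV_{xy}^\dagger V_{xy}=I$. Impossible outputs annihilate $u_s$. For a possible output with $t=\lambda(s,x,y)$, write

$$V_{xy}u_s=u_t\otimes j_s^{xy}+w_s^{xy},\qquad j_s^{xy}=(\langle u_t|\otimes I)V_{xy}u_s.$$

Equation (2) gives

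$$p_t\rho_t\ge\frac14\sum_{s,x,y:\ \lambda(s,x,y)=t}p_s\,\mathcal M_{xy}(|u_s\rangle\langle u_s|).$$

This has two consequences. First, $w_s^{xy}$ lies in the range of $\Pi_t\otimes I$. Second, with $\nu_t=1-\langle u_t|\rho_t|u_t\rangle$, taking traces against $I-|u_t\rangle\langle u_t|$ gives

$$\sum_{s,x,y}p_s\|w_s^{xy}\|^2\le4\sum_tp_t\nu_t\le4\cdot2^{15}\bar\mu.$$

The last inequality uses $\nu_t=\mu_t$ in good blocks and $1<2^{15}\mu_B$ in bad ones. Define

$$W_B=\sum_{s\in B}\Big(\nu_s+\sum_{x,y}\|w_s^{xy}\|^2\Big),\qquad\bar W=\sum_Bp_BW_B.$$

Since $p_B\le16p_s$ for $s\in B$, we have $\bar W=O(\bar\mu)$.

*Step 2: approximate overlap equations.* Consider a blind step on a pair $(s,s')$ in a good block $B$. Expand

$$G_{ss'}=\sum_y\langle V_{xy}u_s|V_{xy}u_{s'}\rangle.$$

Each successor $(t,t')$ has $t\ne t'$. By Eq. (5) and the support property in Step 1,

$$|\langle u_t\otimes j_s^{xy}|w_{s'}^{xy}\rangle|\le\sqrt{2\eta}\,\|j_s^{xy}\|\,\|w_{s'}^{xy}\|.$$

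The other cross term is bounded in the same way. Since $\sum_y\|j_s^{xy}\|^2\le1$, Cauchy–Schwarz gives

$$\Big|G_{ss'}-\sum_y\langle j_s^{xy}|j_{s'}^{xy}\rangle G_{tt'}\Big|\le2\sqrt{2\eta W_B}+W_B.$$

The trace norm of $\rho_s-|u_s\rangle\langle u_s|$ is $2\nu_s$, so

$$\sum_y\big|\|j_s^{xy}\|^2-P(y|x,s)\big|\le2\nu_s+\sum_y\|w_s^{xy}\|^2.$$

Let $\psi_s^{xy}$ be the unit vector along $j_s^{xy}$, chosen arbitrarily if $j_s^{xy}=0$. The two states have the same output distribution, and $|\sqrt{ab}-P|\le|a-P|+|b-P|$. Replacing each $j$ by $\sqrt P\,\psi$ therefore adds at most $2W_B$ to the error.

Thus Eq. (1) holds on blind steps with error

$$e_B=3\phi(W_B),\qquad\phi(W)=\sqrt{\eta W}+W.$$

In a bad block $W_B\ge2$, so the same error bound holds for any choice of junk.

*Step 3: comparing cost and saving.* Suppose $Q_X<C_X$. Equation (4) and Lemma 3 give

$$\bar\mu<3\sum_Bp_B\gamma_B^2\le6\eta.\tag{6}$$

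By (F3) and concavity of $\phi$, we have $\bar e\le12\phi(\bar W)=O(\sqrt{\eta\bar\mu})$. Lemma 2 then gives

$$g^2=O(\kappa^{-4}\eta\bar\mu).$$

Put $W'_c=W_c+\mathbb E_{v|c}W_v$, and $W'_B=W_B$ for the other blocks. By (F3), $\sum_Bp_BW'_B\le2\bar W$. Lemma 2 and concavity give $\gamma_B\le g+12\phi(W'_B)$. As also $\gamma_B\le\sqrt{2\eta}$,

$$\gamma_B\le g+12\sqrt{\eta W'_B}+\min(12W'_B,\sqrt{2\eta}).$$

Squaring, and bounding the square of the minimum by the product of its arguments, gives $\gamma_B^2=O(g^2+\sqrt\eta\,W'_B)$. Hence

$$3\sum_Bp_B\gamma_B^2=O(\kappa^{-4}\eta+\sqrt\eta)\,\bar\mu=O(\sqrt{c_*})\,\bar\mu.$$

For sufficiently small $c_*$, this is at most $\bar\mu$, contradicting Eq. (6). ∎

### Proof of Theorem 2

We use Håstad's theorem on set splitting [13]. Given a collection of four-element sets, a two-colouring *splits* a set if both colours occur in it. For every $\epsilon>0$, it is NP-hard to distinguish collections that can be split completely from those in which no colouring splits more than a fraction $7/8+\epsilon$. Take $\epsilon=1/72$, so that in the second case at least $1/9$ of the sets always remain unsplit.

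Introduce a reference variable $o$, variables $t,t'$ for each element that occurs, and fresh variables $u,u'$ for each set. For the set $\{t_1,\dots,t_4\}$, impose the five constraints

$$(o,t_i,t_i')\quad(i=1,\dots,4),\qquad(t_1,t_2,t_3,t_4,o,o,u,u').$$

Let $\omega=e^{2\pi i/3}$. A global rotation allows us to take $z_o=1$.

Given a colouring that splits every set, choose $z_t\in\{\omega,\bar\omega\}$ by colour and put $z_{t'}=\bar z_t$. Then $|2+\sum_iz_{t_i}|$ is $0$ or $\sqrt3$, so two unit numbers $z_u,z_{u'}$ can cancel it. Thus $\kappa=0$.

Conversely, given any phases, colour $t$ according to whether $\operatorname{Im}z_t\ge0$. Consider an unsplit set. After conjugating if necessary, its phases are $e^{i\theta_i}$ with $\theta_i\in[0,\pi]$. Let $D_1,\dots,D_4,D$ be the moduli of its five constraint sums. By concavity of $2\cos(\theta/2)$ on $[0,\pi]$,

$$D_i\ge|2\cos(\theta_i/2)-1|\ge\frac3{2\pi}\Big|\theta_i-\frac{2\pi}3\Big|.$$

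So $|z_{t_i}-\omega|\le2.1D_i$. Since $|4\omega+2|=2\sqrt3$, we get $D\ge2\sqrt3-2-2.1\sum_iD_i$. The five normalised violations therefore total

$$\frac D8+\sum_i\frac{D_i}3\ge\frac{2\sqrt3-2}8>\frac16.$$

If at least $1/9$ of the sets are always unsplit, then $\kappa\ge\frac19\cdot\frac15\cdot\frac16=\frac1{270}$.

Fix a positive rational $\eta\le\min(1/3,\,c_*270^{-4})$, and let $\Delta=\eta^2/4$. The transducer can be built in polynomial time. Lemma 1 gives the Yes case and Lemma 4 gives the No case. By (F1), trap components have at most three states. ∎

### Proof of Theorem 3

With $n$ causal states, the memory vectors and the junk vectors for each $(x,y)$ can be taken in $\mathbb C^n$. Introduce real variables for their coordinates and for the nonnegative square roots of the probabilities. Normalisation, Eq. (1) and $G\ne I$ then form an existential real formula of polynomial size.

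For hardness we use unit linkage realisability. This asks whether a graph's vertices can be placed in the plane, with coincidences allowed, so that every edge has length one. It is $\exists\mathbb R$-complete [14].

Take one phase variable for each oriented edge. Require opposite orientations to sum to zero, and require the edges around each fundamental cycle to sum to zero. Solutions give exactly the edge vectors of realisations, so the linkage is realisable if and only if $\kappa=0$.

Build the transducer with $\eta=1/4$. If $\kappa=0$, Lemma 1 gives $G\ne I$. In any pure model, Eq. (1) forces different blocks to be orthogonal and $G_{c_1c_2}=0$. If $\kappa>0$, Lemma 2 with zero errors then gives $G=I$. ∎

### Proof of Theorem 4

Take three variables with constraints $(1,2)$, $(2,3)$ and $(1,3)$. These cannot all sum to zero, so $\kappa>0$. Choose $\eta\le\min(1/3,\,c_*\kappa^4)$. By Lemma 4 there is no advantage on fair input.

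Now replace the six occurrences of variables by six distinct variables. The new system is solvable, so Lemma 1 gives a pure model of its transducer. In that model's outputs, replace each new variable name by the original one. The result is a model of the original process, because the earlier outputs $c$ and position determine which occurrence is being used.

Drive it with i.i.d. inputs having $\Pr(\mathsf a)=q\le1/2$. Variable blocks have total probability $q^2$, and each variable has two occurrences. Remembering the occurrence therefore costs at most $q^2$ bits. The hub has probability at least $1/2$, and its two conditional probabilities are at least $1/4$. It still saves at least $\eta^2/4$ bits. Hence

$$Q_X\le C_X+q^2-\eta^2/4<C_X\qquad\text{for }0<q<\eta/2.\qquad∎$$

By Lemma 2, every pure model of this last process has $G=I$. The reduction to one memory state per causal state invoked in Refs. [3, 4] therefore cannot be assumed in general, and Lemma 4 does not use it.
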